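\documentclass{article}
\usepackage{fullpage}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{xspace}

\newcommand{\eps}{\varepsilon}
\newcommand{\DIP}{\textsc{DynIP}\xspace}
\newcommand{\DHD}{\textsc{DynHD}\xspace}
\newcommand{\DEM}{\textsc{DynEM}\xspace}
\newcommand{\OMv}{\textsc{OMv}\xspace}

\newtheorem{conjecture}{Conjecture}
\newtheorem{problem}{Problem}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}

\title{One reduction for six lower bounds on dynamic strings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Clifford, Gr\o nlund, Larsen and Starikovskaya proved that the online Boolean matrix-vector conjecture rules out $O(m^{1/2-\delta})$ time per operation for six dynamic variants of wildcard matching, inner product and Hamming distance, where $m$ is the pattern length. Their bound holds even if only the pattern or only the text may change. We give a simpler proof of the whole theorem. One reduction serves all six problems in both update models, and it uses no gadgets. The text is a binary string written twice, and the problem at hand determines only the names of the two pattern letters and how an answer is read.
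\end{abstract}

\section{Introduction}
Polynomial lower bounds for dynamic data structures are at present conditional, and many of them rest on the online Boolean matrix-vector (\OMv) conjecture~\cite{HKNS}. Clifford, Gr\o nlund, Larsen and Starikovskaya~\cite{CGLS} used this conjecture to study approximate pattern matching on strings that change. Their setting is the following, with positions numbered from zero.

\begin{problem}
Maintain a pattern $P$ of length $m$ and a text $T$ of length $n$ under substitutions of single letters. On a query $s$, where $0\le s\le n-m$, return $f(P,T[s,\dots,s+m-1])$.
\end{problem}

In \DIP the function $f$ is the inner product and in \DHD it is the Hamming distance. In \DEM it says whether the two strings match, the wildcard ? matching every letter. (A version of \DEM that counts mismatches is at least as hard.) A $(1+\eps)$-approximate answer lies within a factor $1+\eps$ of the true value, and so it is zero exactly when the true value is.

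The main theorem of Clifford et al.~\cite[Theorem~4]{CGLS} excludes $O(m^{1/2-\delta})$ update and query time for these three problems, for \DIP modulo $2$, for approximate \DIP, and for \DHD modulo $2$ over three letters. Its proof has several branches. There is one reduction from \OMv to \DEM, a second to \DIP modulo $2$, and a variant of the second to approximate \DIP. The two Hamming distance problems are reached through two gadget lemmas, which replace each letter by a word of length three or two. Finally, the strings are laid out again for the case where only the text changes. This is done for one problem, with the others left to analogy.

We prove the same theorem (Theorem~\ref{thm:main}) without any of this branching. The point is to compare a binary string with the \emph{rotations} of another, by writing the second one twice to form the text. This has two effects. First, all windows of the text contain equally many ones, so the exact answer to every problem is an explicit function of a single count $k$, listed in Table~\ref{t:answers}. No gadget is then needed. Second, rotating one string forwards is the same as rotating the other backwards, so the two update models use the same two strings with their roles exchanged. What remains is to tell $k=0$ from odd $k$, and each of the six problems can do that.

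The proof is self-contained. It also shows which other additive functions $f$ are hard (Corollary~\ref{cor:local}).

\section{Related work}
The closest work is~\cite{CGLS}, and we keep two of its ideas. One is to concatenate the rows of the matrix and slide the vector along them, using wildcards for its zeros in the case of \DEM. The other is to delete the ones of the vector at random, so that a parity detects an intersection. Our contribution is the cyclic layout and the common test that let these ideas settle all cases at once. The other ingredients are standard. Doubling a string to list its rotations is folklore, as is the formula for binary Hamming distance in terms of an inner product. Giving the zeros of the two strings different names, so that only ones can match, is familiar from the reduction of Boolean matrix multiplication to Hamming distances attributed to Indyk; see~\cite{GU}. Cutting the matrix into blocks to absorb initialisation time is a step from Henzinger et al.~\cite{HKNS}.

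The square root barrier appeared earlier for dynamic convolution, with an upper bound by Reif and Tate~\cite{RT} and a lower bound in algebraic models by Frandsen, Hansen and Miltersen~\cite{FHM}. Graf, Labib and Uzna\'nski~\cite{GLU} classified a family of additive score functions in the static setting. Later work includes lower bounds for the dynamic $k$-mismatch problem, from 3SUM and, for long texts, from \OMv~\cite{CGKMU}. Ko~\cite{Ko1,Ko2} obtained unconditional polylogarithmic bounds for a Hamming distance threshold problem and for wildcard matching by reductions from set disjointness. We know of no later proof of the whole theorem considered here. Alman and Vassilevska Williams~\cite{AV} recently refuted the 3SUM conjecture and some hinted variants of \OMv, but their results do not refute the \OMv conjecture itself.

\section{Lower bounds}
We first find a test that all six problems can perform, and then solve \OMv with that test.

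\subsection{A common test for \DEM, \DIP and \DHD}
Given $A,B\in\{0,1\}^m$, let the text be $T=BB$, and let the pattern $P$ be $A$ with its letters renamed as in Table~\ref{t:answers}. Write $w$ for the total number of ones in $A$ and $B$. For a query $s\in\{0,\dots,m\}$ put
\[
k=\sum_{j=0}^{m-1}A[j]\,B[(j+s)\bmod m].
\]

\begin{table}[h]
\centering
\begin{tabular}{|l|c|l|}
\hline
Problem & $0,1$ in $A$ become & Value at query $s$\\
\hline
\DIP (exact, approximate, modulo $2$) & $0,1$ & inner product $k$\\
\DEM & $?,0$ & $k$ mismatches\\
\DHD & $0,1$ & distance $w-2k$\\
\DHD modulo $2$ (ternary) & $2,1$ & distance $m-k$\\
\hline
\end{tabular}
\caption{The pattern letters for each problem. The text is always $BB$.}\label{t:answers}
\end{table}

\begin{lemma}\label{lem:test}
For each of the six problems, $m$, $w$ and the answer to query $s$ give in constant time a \emph{test bit} that is $0$ if $k=0$ and $1$ if $k$ is odd.
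\end{lemma}
\begin{proof}
The window at $s$ is a rotation of $B$, and $k$ counts the positions where it and $A$ both have a one. These positions are the only ones contributing to the inner product, the only mismatches under the names $?,0$, and the only matches under the names $2,1$. Under the names $0,1$, each of the $w$ ones causes a mismatch of its own, except for the $2k$ ones at these positions. This verifies the table. Every answer therefore reveals either the parity of $k$ or whether $k>0$, and either bit will do.
\end{proof}

\subsection{Conditional lower bounds}
An instance of \OMv consists of a Boolean $r\times r$ matrix $M$ followed by $r$ Boolean vectors. For each vector $v$, the Boolean product $Mv$ must be output before the next vector is revealed.

\begin{conjecture}[\OMv conjecture~\cite{HKNS}]
For no constant $\delta>0$ can \OMv be solved in total time $O(r^{3-\delta})$ with error probability at most $1/3$.
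\end{conjecture}

The statement in~\cite{CGLS} leaves the initialisation time implicit. We allow any polynomial.

\begin{theorem}\label{thm:main}
Assume the \OMv conjecture and let $\delta>0$. None of \DEM, \DIP, \DHD, \DIP modulo $2$, $(1+\eps)$-approximate \DIP and ternary \DHD modulo $2$ has a data structure with polynomial initialisation time and $O(m^{1/2-\delta})$ update and query time. This remains true when only the pattern can be updated, and when only the text can be updated. It holds for $n=2m$, and for the first five problems it holds over a binary alphabet, with the wildcard added for \DEM.
\end{theorem}
\begin{proof}
Suppose there is such a data structure, with $\delta\le 1/2$ without loss of generality. Let $m=r^2$ and let $W$ be the concatenation of the rows $M_0,\dots,M_{r-1}$ of $M$. For $x\in\{0,1\}^r$ let $X=x0^{m-r}$. To test row $i$ against $x$, apply Lemma~\ref{lem:test} with
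\[
(A,B,s)=
\begin{cases}
(X,\,W,\,ir) & \text{if the pattern can be updated,}\\
(W,\,X,\,m-ir) & \text{if the text can be updated.}
\end{cases}
\]
Either way $X[j]$ is paired with $W[ir+j]$ for $0\le j<r$, so $k=\sum_j M_{ij}x_j$. We initialise once, with $x=0$. Changing $x$ takes at most $2r$ updates, all in the permitted string, and $O(r)$ time to adjust $w$. Hence $O(r)$ operations test all rows against any $x$.

When a vector $v$ arrives, form $x$ by replacing each one of $v$ with an independent fair bit, and test all rows. Do this $L=\lceil\log_2(3r^2)\rceil$ times, and output $1$ in coordinate $i$ exactly if row $i$ ever gave test bit $1$. If $(Mv)_i=0$, then $k=0$ every time and the output is right. Otherwise $M_{ij}=v_j=1$ for some $j$. Flipping $x_j$ changes $k$ by one, so $k$ is odd with probability $1/2$, and the output is wrong with probability at most $2^{-L}\le 1/(3r^2)$. All $r^2$ output bits are thus right with probability at least $2/3$. We have used $O(r^2\log r)$ operations, taking $O(r^{3-2\delta}\log r)$ time. This contradicts the conjecture if initialisation takes $O(m^{3/2-\delta})$ time.

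If initialisation takes $O(m^c)$ time for a larger constant $c\ge1$, cut $M$ into $O(r^2/t^2)$ blocks of side $t=\lceil r^{1/(2c)}\rceil$, padding with zeros. Run the above on each block, with $m=t^2$ and the same $L$, and combine the results by OR. A one of $Mv$ has a witness $j$ in some block, so the error bound is unchanged. Each block costs $O(t^{2c})=O(r)$ time to initialise and $O(rLt^{2-2\delta})$ time afterwards. The total is $O(r^3t^{-2\delta}\log r)=O(r^{3-\delta/c}\log r)$, again a contradiction.
\end{proof}

Only the total time of the operations was used, so the theorem covers amortised bounds. It also covers data structures in which each answer is correct with probability $2/3$. For these, take each test bit to be the majority over $O(\log r)$ independent copies. The operations do not depend on earlier answers, so all the polynomially many majorities are right with probability at least $5/6$. Increasing $L$ by one then keeps the total error at most $1/3$.

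Although it is not needed for the theorem, the same reduction handles other additive functions. Let $g$ be a fixed function, computable in constant time, from pairs of letters to $\mathbb{Z}$ or to $\mathbb{Z}_q$. Let query $s$ return $\sum_j g(P[j],T[s+j])$.

\begin{corollary}\label{cor:local}
If there are letters $a_0,a_1,b_0,b_1$ with
\[
d=g(a_1,b_1)-g(a_1,b_0)-g(a_0,b_1)+g(a_0,b_0)\ne0,
\]
then the lower bound of Theorem~\ref{thm:main} holds for this problem in both update models. Otherwise $O(\log n)$ time per operation suffices.
\end{corollary}
\begin{proof}
Rename the bits of $A$ as $a_0,a_1$ and those of $B$ as $b_0,b_1$. For $y,z\in\{0,1\}$ we can write $g(a_y,b_z)=\alpha+\beta y+\gamma z+dyz$ with constants $\alpha,\beta,\gamma$. The answer is then $\alpha m+\beta|A|+\gamma|B|+dk$, where $|\cdot|$ counts ones. Let the test bit say whether $dk\ne0$. It is $0$ for $k=0$ and cannot be $0$ for two consecutive values of $k$. The flipping argument therefore still gives test bit $1$ with probability at least $1/2$, and the rest of the proof is unchanged.

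If $d$ always vanishes, fix $a_0,b_0$. Then $g(a,b)=g(a,b_0)+g(a_0,b)-g(a_0,b_0)$ for all $a,b$. An answer is now a constant, plus a sum over the pattern, plus a range sum over the text. A counter and a balanced tree of partial sums maintain these.
\end{proof}

Inner product has $d=1$, which recovers the bound of~\cite{CGLS} for \DIP modulo any $q\ge2$. Binary Hamming distance has $d=-2$. It is therefore hard modulo every $q\ge3$ and easy modulo $2$, the latter as already observed in~\cite{CGLS}.

\begin{thebibliography}{10}

\bibitem{AV}
J.~Alman and V.~Vassilevska Williams.
Truly subquadratic 3SUM and truly subcubic APSP via triangles in sparse lopsided graphs.
arXiv:2610.06783, 2026.

\bibitem{CGKMU}
R.~Clifford, P.~Gawrychowski, T.~Kociumaka, D.~P. Martin and P.~Uzna\'nski.
The dynamic $k$-mismatch problem.
arXiv:2105.06166, 2021.

\bibitem{CGLS}
R.~Clifford, A.~Gr\o nlund, K.~G. Larsen and T.~Starikovskaya.
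Upper and lower bounds for dynamic data structures on strings.
In \emph{STACS}, 2018. Numbering follows arXiv:1802.06545.

\bibitem{FHM}
G.~S. Frandsen, J.~P. Hansen and P.~B. Miltersen.
Lower bounds for dynamic algebraic problems.
\emph{Information and Computation}, 171(2), 2001.

\bibitem{GU}
P.~Gawrychowski and P.~Uzna\'nski.
Optimal trade-offs for pattern matching with $k$ mismatches.
arXiv:1704.01311, 2017.

\bibitem{GLU}
D.~Graf, K.~Labib and P.~Uzna\'nski.
Hamming distance completeness and sparse matrix multiplication.
arXiv:1711.03887, 2017.

\bibitem{HKNS}
M.~Henzinger, S.~Krinninger, D.~Nanongkai and T.~Saranurak.
Unifying and strengthening hardness for dynamic problems via the online matrix-vector multiplication conjecture.
In \emph{STOC}, 2015. arXiv:1511.06773.

\bibitem{Ko1}
Y.~K. Ko.
Unconditional Boolean dynamic lower bounds from disjointness.
arXiv:2610.10904, 2026.

\bibitem{Ko2}
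Y.~K. Ko.
A tight superlogarithmic cell-probe bound for a dynamic Boolean problem.
arXiv:2612.38361, 2026.

\bibitem{RT}
J.~H. Reif and S.~R. Tate.
On dynamic algorithms for algebraic problems.
\emph{Journal of Algorithms}, 22(2), 1997.

\end{thebibliography}
\end{document}
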